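\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\WP}{{\operatorname{Vol}_{WP}}}

\begin{document}
\title[Weil-Petersson volumes]{Weil-Petersson volumes for
  Calabi-Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\addtocounter{section}{-1}

\section{Introduction}

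The toric residue mirror theorem, conjectured by Batyrev and Materov
\cite{BM1,BM2} and proved by Szenes and Vergne \cite{SV}, Borisov
\cite{B2} and Karu \cite{K}, computes the Yukawa couplings of a
Calabi-Yau complete intersection from the linear relations among the
lattice points of a reflexive polytope. These couplings are one half
of the geometry of the moduli space. The other half is the
Weil-Petersson metric, which is needed to normalize them. We show that
the same linear relations govern the total volume of this metric. We
bound the volume for every connected Batyrev-Borisov family. We then
compute it exactly, together with the ring of automorphic forms, for
all such families with two parameters and fibers of dimension at least
two, and for several series with arbitrarily many parameters.

The Weil-Petersson volume enters the counting of flux vacua and
attractor points \cite{DD}. Its finiteness was conjectured by Horne and
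Moore \cite{HM}. Lu and Sun \cite{LS} and Todorov \cite{T} proved that
it is finite and rational. The exact values that we know from the
literature concern one-parameter families, locally symmetric spaces
\cite{CMP}, and spaces of configurations as in \cite{Mc}. Cheng, Moore
and Paquette \cite{CMP} point out the difficulty of the problem for
threefolds with holonomy $SU(3)$.

Let us describe the result. Let $\Delta$ be a $d$-dimensional reflexive
polytope in the lattice $\overline{M}$, and let
$\bar v_1,\ldots,\bar v_n$ be distinct nonzero lattice points of
$\Delta$, among them all the vertices. A nef-partition divides the
indices into sets $E_1,\ldots,E_r$ and defines a family of Calabi-Yau
varieties of dimension $m=d-r$, with $h=n-d$ parameters. We write $\WP$
for the integral over the parameter space of the top power of the Chern
form of the Hodge bundle. The Riemannian volume, in the usual
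normalization of the metric, is $\pi^h\WP/h!$.

As in \cite{K}, the Cayley trick produces $N=n+r$ vectors in
$M=\overline{M}\times\ZZ^r$, namely $v_i=(\bar v_i,e_j)$ for $i\in E_j$
and $v_{n+j}=(0,e_j)$. Let $R\subset\ZZ^N$ be the lattice of relations
among them, and consider the $h$-dimensional polytope
\[ \Pi=\{s\in R_\RR \mid s_1,\ldots,s_n\geq 0,\quad
   \sum_{i\in E_j}s_i\leq 1 \text{ for all } j\}. \]
Our first result (Theorem~\ref{thm-bound}) is the inequality
$\WP\leq\Vol(\Pi)$. It shows, for example, that the Riemannian volume
is at most $\pi^h/h!$ for every family of hypersurfaces.

The inequality is often strict. The main result
(Theorem~\ref{thm-main}) expresses the difference as a sum over the
circuits $L$, the lines spanned by relations with minimal support:
\[ \WP=\max\Big(0,\ \Vol(\Pi)-h!\sum_L\int_{\Pi/L}b_L\Big). \]
Here $b_L$ is an explicit piecewise linear function, which is zero if
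the circuit involves more than $2r+1$ of the vectors $v_i$. The
automorphic forms are the Laurent polynomials supported in the
multiples of $\Pi$ that satisfy one vanishing condition for each
circuit.

We prove this formula under a numerical condition on the configuration
$\{v_i\}$, which always holds if $h\leq 2\leq m$. For instance, the
mirrors of the hypersurface of degree $18$ in $\PP(1,1,1,6,9)$ and of
the intersection of five divisors of degree $(1,1)$ in
$\PP^4\times\PP^4$ have volumes $1/108$ and $2/5$. A separate argument
(Theorem~\ref{thm-prod}) covers the mirrors of the anticanonical
hypersurfaces in all products
$\PP^{n_1-1}\times\cdots\times\PP^{n_h-1}$. If $q$ of the factors are
lines, then
\[ \WP=\frac{1-2^{1-h}q}{n_1\cdots n_h}. \]
We do not obtain an exact formula for all nef-partitions. The numerical
condition forces $h\leq m$, and in general we only have the upper
bound.

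The plan of the proof is to compare the Hodge bundle with the
polarization of a GIT quotient, here the toric variety of $\Pi$. Such
comparisons go back to Looijenga \cite{Lo} in the locally symmetric
case; see Park \cite{Pa} for projective hypersurfaces. They usually
require a classification of the singular fibers. We avoid it by using
the Mellin transform of the Hodge norm, a product of Gamma functions
known in physics as the integrand of the sphere partition function
\cite{BC,DGLL,JKLMR}. Its decay shows that the Hodge norm can only blow
up along the circuits, and a local computation gives the exact order of
blow-up.

{\em Notation.} We work over $\CC$. The measure on a rational vector
space is normalized by its lattice, and $\Vol(\Pi)$ is $h!$ times the
measure of $\Pi$. The image of $\Pi$ in $R_\RR/L$ is denoted by
$\Pi/L$. We put $x^+=\max(x,0)$ and $\ii=\sqrt{-1}$. The letter $C$
stands for a positive constant that may change from line to line.

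\section{The Hodge bundle}

We recall the construction of Batyrev and Borisov \cite{B1,BB}.

A nef-partition consists of nonzero, non-negative convex functions
$l_1,\ldots,l_r$ on $\overline{M}_\RR$, integral and linear on the cone
over each face of $\Delta$, whose sum is $1$ on $\partial\Delta$. Put
\[ E_j=\{i\mid l_j(\bar v_i)=1\},\qquad I_j=E_j\cup\{n+j\},\qquad
   \bar v_{n+j}=0, \]
and let $\Delta_j$ be the Newton polytope of
\[ f_j=\sum_{i\in I_j}a_it^{\bar v_i}. \]
The sum $\Delta_1+\ldots+\Delta_r$ is reflexive. On the toric variety
$P$ of its normal fan, the monomials of $f_j$ generate a line bundle,
and the product of these $r$ bundles is anticanonical. For $a\in\CC^N$,
let $Y_a\subset P$ be defined by $f_1=\ldots=f_r=0$.

{\em We assume throughout that $m\geq1$ and that the general $Y_a$ is
non-empty and connected.} This is the case if no proper partial sum of
the $\Delta_j$ has $0$ in its relative interior \cite{BB}. The general
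$Y_a$ has canonical singularities, and its canonical sheaf is generated
by
\[ \Omega_a=\operatorname{Res}\frac{1}{f_1\cdots f_r}\,
   \frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_d}{t_d}. \]
We let $\tilde Z(a)=\int_{Y_a}|\Omega_a|^2$.

The torus $\Hom(M,\CC^*)$ acts on $(\CC^*)^N$ with weights $v_i$. The
quotient $G=\Hom(R,\CC^*)$ is our parameter space; its characters are
$z^\beta=a^\beta$ for $\beta\in R$. (We do not divide $G$ by discrete
symmetries.) With $a_0=a_{n+1}\cdots a_{n+r}$, the function
$Z=|a_0|^2\tilde Z$ descends to $G$. We identify $G$ with a subtorus of
$\{a_{n+1}=\ldots=a_{n+r}=1\}$. Over the open set $G_0\subset G$ of
nondegenerate systems, a toric resolution of $P$ resolves all $Y_a$ at
once. This gives a polarized variation of Hodge structure with
$h^{m,0}=1$, in which $Z$ is the squared norm of $\Omega$. By
definition,
\[ \WP=\int_{G_0}\Big(-\frac{\ii}{2\pi}\partial\bar\partial\log
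   Z\Big)^h. \]

We need two facts from Hodge theory \cite{Sc,CKS,Kaw,Ko}; see also
\cite{LS}. First, consider a polydisc in a birational model of $G$ that
lies in $G_0$ outside of $x_1\cdots x_k=0$. Then there are $c_i\in\QQ$
such that near the origin
\begin{equation}\label{eq-norm}
 Z=|x_1|^{2c_1}\cdots|x_k|^{2c_k}\,Z',
\end{equation}
where $Z'$ and $1/Z'$ are bounded by a power of
$-\log|x_1\cdots x_k|$. Second, let $S$ be a smooth projective
compactification of an open subset of $G_0$ with simple normal crossing
boundary, and let $\lambda$ be the $\QQ$-divisor on $S$ with the local
multiplicities $c_i$. Then $\lambda$ is nef and $\WP=\lambda^h$.

It is convenient to measure divisors by arcs. By an {\em arc} we mean a
germ at $u=0$ of a meromorphic map $z(u)$ to $G$ whose coordinates are
algebraically independent over $\CC(u)$. Every germ can be made into an
arc by changing terms of high order. An arc defines a valuation $\mu$
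on $\CC(G)$, and we denote the arc itself by $\mu$. For a $\QQ$-divisor
$D$ on $S$, let $\mu(D)$ be its intersection number with the arc. By
(\ref{eq-norm}),
\[ Z(z(u))=|u|^{-2\alpha(\mu)+o(1)},\qquad \alpha(\mu)=-\mu(\lambda). \]
The {\em ring of automorphic forms} is $\cM=\bigoplus_{k\geq0}\cM_k$,
where
\[ \cM_k=H^0(S,\lfloor k\lambda\rfloor)=
  \{F\in\CC(G)\mid \mu(F)\geq k\alpha(\mu)\text{ for all }\mu\}. \]
Its Proj is the Baily-Borel model of the family; compare \cite{BFMT}.
Since $\lambda$ is nef, $\WP$ is the limit of $h!\dim\cM_k/k^h$ over
sufficiently divisible $k$. If $\WP>0$, then $\lambda$ is also big, so
that $\lambda-\epsilon D$ is ample for a fixed effective $D$ and all
small $\epsilon>0$. In that case
\begin{equation}\label{eq-inf}
 \alpha(\mu)=\inf\{\mu(F)/k\mid k>0,\ F\in\cM_k\}.
\end{equation}

Let $\cA_k$ be the span of the monomials $z^\beta$ with
$\beta\in k\Pi\cap R$. For $F\in\CC(G)$, considered in degree $k$, let
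$\tilde F=a_0^kF$, a rational function on $\CC^N$. Then $F\in\cA_k$ if
and only if $\tilde F$ is a polynomial.

\begin{lemma}\label{lem-poly} We have $\cM_k\subset\cA_k$.
\end{lemma}

{\bf Proof.} The total space $\cY\subset P\times\CC^N$ of the family is
a vector bundle over $P$, hence it is normal and irreducible. By
adjunction, $\Omega\wedge da_1\wedge\cdots\wedge da_N$ generates its
canonical sheaf. The map $\cY\to\CC^N$ is proper and surjective, so any
prime divisor $D\subset\CC^N$ is dominated by a prime divisor of $\cY$.
At a general point of the latter, the map has the form
$(x,y,w)\mapsto(x^e,y)$ in suitable coordinates, and $\Omega$ is a unit
times $x^{1-e}dw_1\wedge\cdots\wedge dw_m$. Thus $\tilde Z$ is bounded
away from zero near a general point of $D$.

If $F\in\cM_k$, then $|\tilde F|^2\tilde Z^k=|F|^2Z^k$ grows more slowly
than any power of $1/|u|$ along every arc. Therefore $\tilde F$ has no
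pole on $D$. \qed

Choose $d$ linearly independent vectors among
$\bar v_1,\ldots,\bar v_n$. The coordinates indexed by the other $h$
vectors embed $R$ in $\ZZ^h$, and they embed $\Pi$ in $r$ times the
standard simplex. We have proved:

\begin{theorem}\label{thm-bound} The Weil-Petersson volume satisfies
$\WP\leq\Vol(\Pi)\leq r^h$. \qed
\end{theorem}

\section{The Mellin transform}

In this section we bound $Z$ from above.

For $s\in R_\RR$, put $\ell_i(s)=s_i$ if $i\leq n$ and
$\ell_{n+j}(s)=1+s_{n+j}$. Then $\Pi$ is defined by $\ell_i\geq0$, and
$\sum_{i\in I_j}\ell_i=1$ for each $j$. A {\em flat} is a nonzero
subspace $L\subset R_\RR$ defined by the vanishing of some of the $N$
coordinates. Its support is the set of coordinates that do not vanish
on it. Let
\[ \kappa_L(s)=\sum_{i\in\supp L}\Big(\frac12-\ell_i(s)\Big)-\dim L. \]
A {\em circuit} is a flat of dimension one. For a circuit $L$ we choose
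a generator $\beta=\beta_L$ of $L\cap R$ and set
\[ b_L=(-\kappa_L)^+,\qquad
   \delta_L=z^\beta\prod_{i\in\supp L}\beta_i^{-\beta_i}-1. \]
The support of a flat cannot meet a set $I_j$ in exactly one element.
It follows that $0\leq b_L\leq1$ on $\Pi$.

For $x\in\ZZ+\ii\RR$, let $\chi_x(y)=\exp(\ii\im(x\log y))$. This is a
unitary character of $\CC^*$, independent of the branch of the
logarithm. The unitary characters of $G$ are
$\chi_p(z)=\prod\chi_{p_i}(a_i)$, where $p$ lies in
$\hat G=R+\ii R_\RR\subset R_\CC$. Put
\[ \gamma(\ell,x)=\frac{\Gamma(\ell+x/2)}{\Gamma(1-\ell+\bar x/2)}
   =\chi_x(-1)\,\gamma(\ell,-\bar x). \]
For $s$ in the interior of $\Pi$, the function $Z|z^s|^2$ is integrable
for the Haar measure, and
\begin{equation}\label{eq-mellin}
 \int_GZ(z)\,|z^s|^2\chi_p(z)\,dz=C\,\Gamma_s(p),\qquad
 \Gamma_s(p)=\prod_{i=1}^N\gamma(\ell_i(s),p_i).
\end{equation}
This is the identity between the Hodge norm and the sphere partition
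function proposed in \cite{JKLMR} and derived in \cite{GL,ABL}. To
check it, note that $Z$ is a constant times the integral of
$\prod_j\delta_0(f_j)$ over the torus, where $\delta_0$ is the Dirac
distribution on $\CC$. In the variables $y_i=a_it^{\bar v_i}$, the left
hand side becomes a constant times
\[ \prod_j\int\delta_0\Big(1+\sum_{i\in E_j}y_i\Big)
   \prod_{i\in E_j}|y_i|^{2s_i-2}\chi_{p_i}(y_i)\,d^2y_i. \]
These Dirichlet integrals are evaluated one variable at a time. One
uses $\gamma(\ell,x)\gamma(1-\ell,-x)=\chi_x(-1)$ and the complex beta
integral \cite{GGR}
\begin{multline*}
 \int_\CC|y|^{2a-2}\chi_x(y)\,|1+y|^{2a'-2}\chi_{x'}(-1-y)\,d^2y\\
 =\pi\,\gamma(a,x)\gamma(a',x')\gamma(1-a-a',-x-x'),
\end{multline*}
which converges absolutely if $a$, $a'$ and $1-a-a'$ are positive.

We now estimate $\Gamma_s$. Let
\[ W_s(p)=\prod_i(1+|p_i|)^{2\ell_i(s)-1},\qquad
   \theta_L(p)=\frac{1+\operatorname{dist}(p,L_\CC)}{1+|p|}. \]
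When $p$ is translated by $p'$, these functions change at most by a
factor polynomial in $|p'|$. The next lemma is a form of Weinberg's
power counting theorem \cite{W}. It holds for any linear forms $p_i$
that span the dual space and any real numbers $\ell_i$.

\begin{lemma}\label{lem-power} Suppose that $\kappa_L(s)\geq0$ for all
flats of dimension at least two. Then for every $\epsilon>0$ the
function
\[ W_s(p)\,(1+|p|)^{-\epsilon}\prod_{L\text{ circuit}}
   \theta_L(p)^{2b_L(s)} \]
is integrable on $\hat G$.
\end{lemma}

{\bf Proof.} We may integrate over $R_\CC$ instead, and restrict to a
region where the order of the numbers $|p_i|$ is fixed. Going through
the forms $p_i$ in increasing order and keeping those that are
independent of the previous ones, we get coordinates with
$|y_1|\leq\ldots\leq|y_h|$. Each $|p_i|$ is comparable to $|y_k|$, where
$k$ is minimal such that $p_i$ lies in the span of $y_1,\ldots,y_k$.

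Let $L_k$ be the flat $y_1=\ldots=y_{k-1}=0$. Then $\theta_{L_h}$ is
comparable to $(1+|y_{h-1}|)/(1+|y_h|)$, where $y_0=0$, and we bound the
other $\theta_L$ by $1$. The function is therefore at most
$C\prod(1+|y_k|)^{c_k}$, where
\[ \sum_{k'\geq k}(c_{k'}+2)=
 \begin{cases} -2\kappa_{L_k}(s)-\epsilon & \text{if } k<h,\\
 -2\kappa_{L_h}(s)-2b_{L_h}(s)-\epsilon & \text{if } k=h.\end{cases} \]
All these sums are negative, so we can integrate over
$y_h,\ldots,y_1$ in turn. \qed

The factors $\theta_L$ will come from summation by parts. Fix a circuit
$L$ with generator $\beta$, and $x\in\ZZ+\ii\RR$ with $|x|\leq1$. For a
function $g$ on $\hat G$, let
\[ (\nabla g)(p)=g(p+x\beta)\prod_{i\in\supp L}
   \overline{\chi_{x\beta_i}(\beta_i)}-g(p). \]
Under the Fourier transform, $\nabla$ corresponds to multiplication by
the function $\chi_x(1+\delta_L)-1$.

\begin{lemma}\label{lem-diff} For $s$ in the interior of $\Pi$ and
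$k=0,1,2$ we have $|\nabla^k\Gamma_s|\leq CW_s\theta_L^k$, with $C$
independent of $x$.
\end{lemma}

{\bf Proof.} For large $y\in\ZZ+\ii\RR$ in either of the two sectors
$|\arg(\pm y)|\leq3\pi/4$, Stirling's formula gives
\[ \gamma(\ell,y)=|y|^{2\ell-1}
   \exp\big(\ii\im(y\log(y/2)-y)\big)\,A(y), \]
where $A$ is smooth in the sector and its derivatives of order $k$ are
$O(|y|^{-k})$. This proves the case $k=0$, and also the other cases as
long as $\theta=\theta_L(p)$ is bounded away from zero.

Let $\theta$ be small. Then $p=\tau\beta+O(\theta|p|)$, where $|\tau|$ is
comparable to $|p|$, and $1/|p|=O(\theta)$. The values of
$\Gamma_s(p+\xi\beta)\prod\overline{\chi_{\xi\beta_i}(\beta_i)}$ at
$\xi=0,x,2x$ are those of a smooth function
$B(\xi)\exp(\ii\im\Phi(\xi))$ on the disc $|\xi|\leq2$. Here the
derivatives of $B$ of order $k$ are $O(W_s(p)|p|^{-k})$, and $\Phi$ is
holomorphic. Since $\sum\beta_i=0$, we have for a suitable choice of
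branches
\[ \Phi'=\sum_{i\in\supp L}\beta_i
   \log\frac{p_i+\xi\beta_i}{\tau\beta_i}=O(\theta),\qquad
   \Phi''=\sum_{i\in\supp L}\beta_i
   \Big(\frac{\beta_i}{p_i+\xi\beta_i}-\frac1\tau\Big)=O(\theta^2). \]
So the derivatives of order $k\leq 2$ of this function are
$O(W_s(p)\theta^k)$, and the same holds for its finite differences. \qed

\begin{lemma}\label{lem-upper} For each circuit $L$, choose a point
$s_L$ in the interior of $\Pi$ such that $\kappa_{L'}(s_L)\geq0$ for all
flats $L'$ of dimension at least two. Then for every arc
\[ \alpha(\mu)\leq\max_L\big(\mu(z^{s_L})+b_L(s_L)\,
   \mu(\delta_L)^+\big). \]
\end{lemma}

{\bf Proof.} Fix $\epsilon>0$. For $z_0\in G$, put
$d_L=\min(1,|\delta_L(z_0)|)$. We claim that the mean value of $Z$ over
the ball of small radius $\rho$ about $z_0$, in an invariant metric on
$G$, is at most
\begin{equation}\label{eq-mean}
 C\rho^{-\epsilon}\max_L\,|z_0^{s_L}|^{-2}d_L^{-2b_L(s_L)},
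\end{equation}
with $C$ independent of $z_0$ and $\rho$. This implies the lemma.
Indeed, take $z_0=z(u)$ and $\rho=|u|^e$. If $e$ is large, the ball
lies in one chart of $S$, and each boundary coordinate varies on it by
a bounded factor. By (\ref{eq-norm}), $Z=|u|^{-2\alpha(\mu)+o(1)}$ on the
whole ball. Now let $\epsilon$ go to zero.

To prove the claim, let $\psi\geq0$ be a smooth function on $G$ with
compact support, equal to $1$ near the identity, and let
$U(z)=\psi(z/z_0)Z(z)$. For any interior point $s$ of $\Pi$, the Fourier
transform $\hat U$ is the convolution of $|z_0^s|^{-2}\Gamma_s$ with a
rapidly decreasing function whose absolute value does not depend on
$z_0$. By Lemma~\ref{lem-diff},
\begin{equation}\label{eq-hatU}
 |\nabla^k\hat U|\leq C|z_0^s|^{-2}W_s\theta_L^k,\qquad k=0,1,2.
\end{equation}
The heat kernel of $G$ at time $\rho^2$ is positive, and it is at least
$\rho^{-2h}/C$ on the ball of radius $\rho$. Since $U\geq0$, the mean
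value is therefore at most
\[ C\int_{\hat G}\hat U(p)\,\overline{\chi_p(z_0)}\,
   e^{-\rho^2|p|^2}dp. \]

Choose $\eta>0$ so small that the sets $\{\theta_L\leq8\eta\}$ are
disjoint. Let $\sigma\geq 0$ be a smooth function supported in
$[1/2,2]$ with $\sum_{j\in\ZZ}\sigma(2^jy)=1$ for $y>0$. We split the
integral using the functions $\sigma(2^j\theta_L/\eta)$, for all circuits
$L$ and all $j\geq0$. The remainder is supported where all
$\theta_L\geq\eta$. Since
$e^{-\rho^2|p|^2}\leq C\rho^{-\epsilon}(1+|p|)^{-\epsilon}$, the
remainder is bounded by (\ref{eq-mean}), by Lemma~\ref{lem-power} and
(\ref{eq-hatU}) with $s$ any one of the $s_L$.

Consider the term indexed by $L$ and $j$, and put $s=s_L$, $b=b_L(s)$.
The multiplier $H=\sigma(2^j\theta_L/\eta)e^{-\rho^2|p|^2}$ has
derivatives of order $k\leq2$ along $L_\CC$ that are bounded by
$C\rho^{-\epsilon}(1+|p|)^{-\epsilon-k}$. Thus, by the product rule,
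\[ |\nabla^k(\hat UH)|\leq C\rho^{-\epsilon}|z_0^s|^{-2}\,2^{-jk}\,
   W_s(p)(1+|p|)^{-\epsilon}, \]
and this function is supported where $1/4\leq2^j\theta_L/\eta\leq4$.
Replacing $\hat UH$ by $\nabla(\hat UH)$ multiplies the term by
$\chi_x(1+\delta_L(z_0))-1$. We can choose $x=1$ or $x\in\ii[0,1]$ so
that this number has absolute value at least $d_L/C$. Using both $k=0$
and $k=2$, we gain the factor
\[ \min\big(1,(2^{-j}/d_L)^2\big)\leq(2^{-j}/d_L)^{2b}
   \leq Cd_L^{-2b}\theta_L^{2b}, \]
because $0\leq b\leq1$. The sum over $j$ is then at most
\[ C\rho^{-\epsilon}|z_0^s|^{-2}d_L^{-2b}\int_{\theta_L\leq4\eta}
   W_s(p)\,\theta_L(p)^{2b}(1+|p|)^{-\epsilon}dp. \]
The other functions $\theta_{L'}$ are at least $8\eta$ on this region,
so the integral is finite by Lemma~\ref{lem-power}. \qed

\section{Circuits}

We next show that the singularities allowed by Lemma~\ref{lem-upper} do
occur. The numerical condition mentioned in the introduction is
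\begin{equation}\tag{$*$}
 \kappa_L\geq0\text{ on }\Pi\text{ for every flat $L$ of dimension at
 least two.}
\end{equation}
It suffices to check it at the vertices of $\Pi$.

Let $L$ be a circuit with generator $\beta$. Since $\sum_i\ell_i=r$, we
have
\[ b_L=\Big(\nu_L-\sum_{i\notin\supp L}\ell_i\Big)^+,\qquad
   \nu_L=r+1-\frac{|\supp L|}{2}. \]
In particular, $b_L$ is a convex function on $\Pi/L$. We regard $\beta$
as a point of $\CC^N$ and define
\[ \cA_k^L=\{F\in\cA_k\mid\tilde F\text{ has multiplicity at least }
   k\nu_L\text{ at }\beta\}. \]
Write $F=\sum_ez^eg_e(z^\beta)$, with $e$ running over representatives
of $R/\ZZ\beta$. The functions $\delta_L$ and $a_i$, $i\notin\supp L$,
are part of a coordinate system at $\beta$, and different cosets give
different monomials in these $a_i$. Hence $F\in\cA_k^L$ if and only if
each $g_e$ vanishes to order at least $kb_L(e/k)$ at $\delta_L=0$. It
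follows that $\cA^L_k$ is spanned by the elements
\begin{equation}\label{eq-gen}
 z^e\delta_L^j,\qquad e,\ e+j\beta\in k\Pi\cap R,\quad j\geq kb_L(e/k).
\end{equation}
By Gordan's lemma, finitely many of them generate the ring
$\cA^L=\bigoplus\cA^L_k$.

\begin{lemma}\label{lem-lower} Assume that $(*)$ holds or that $r=1$.
Then $\cM_k\subset\cA_k^L$ for every circuit $L$.
\end{lemma}

{\bf Proof.} By Lemma~\ref{lem-poly}, we may assume that $\kappa_L(s)<0$
for some $s\in\Pi$. It is enough to prove that for general $c\in\CC^N$
\begin{equation}\label{eq-lower}
 \tilde Z(\beta+uc+O(u^2))\geq|u|^{-2\nu_L}/C.
\end{equation}
Let $J$ be the set of $j$ such that $I_j$ meets $\supp L$, and let
$k_j\geq2$ be the size of the intersection. We have
$\sum_{j\in J}(k_j/2-1)\leq\kappa_L(s)+1<1$. So there are two cases:
either all $k_j$ are $2$, or one of them is $3$ and the others are $2$.

Let $V\subset\overline{M}_\RR$ be spanned by the differences
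$\bar v_i-\bar v_{i'}$ with $i,i'\in I_j\cap\supp L$ for some $j$. Its
dimension is $|\supp L|-1-|J|$, which is $|J|-1$ in the first case and
$|J|$ in the second. Write the torus as $T'\times T''$, where $T'$ has
the character lattice $V\cap\overline{M}$. For $j\in J$, divide $f_j$ by
one of its monomials indexed by $\supp L$. Then for $(x,y)\in
T'\times T''$
\[ f_j=g_j(x)+uH_j(x,y)+O(u^2), \]
where $g_j$ has the coefficients $\beta_i$, the polynomial $H_j$ has the
coefficients $c_i$, and $g_j=0$ for $j\notin J$.

The functions $g_j$ vanish at $x=1$. Their differentials at this point
are $\sum_{i\in I_j}\beta_i\bar v_i$. Because $L$ is a circuit, the only
linear relation among these differentials for $j\in J$ is that their
sum is zero. Choose $j_0\in J$ with $k_{j_0}$ maximal, and replace
$f_{j_0}$ by $\sum_{j\in J}f_j$. Its leading term $g=\sum g_j$ has a
critical point at $1$.

In the first case, the functions $x_j=g_j$, $j\in J\setminus\{j_0\}$,
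are local coordinates on $T'$. In the second case we need one more
coordinate $x_0$, vanishing at $1$. The locus $\{x_j=0\}$ is then a
one-parameter subgroup, on which $g$ is a trinomial with distinct
exponents. Such a trinomial has no triple zero, so we may choose $x_0$
with $g=x_0^2$ on this locus. We substitute $x_j=ux_j'$ and
$x_0=u^{1/2}x_0'$, and divide all $r$ equations by $u$. As $u\to0$, the
equations converge to
\begin{align*}
 x_j'+H_j(1,y)&=0,\qquad j\in J\setminus\{j_0\},\\
 H_j(1,y)&=0,\qquad j\notin J,\\
 x_0'^2+\sum_{j\in J}H_j(1,y)&=0,
\end{align*}
where the term $x_0'^2$ is absent in the first case. In both cases
$\Omega$ is a unit times $u^{-\nu_L}$ times the residue form of the
rescaled equations. So (\ref{eq-lower}) follows from the implicit
function theorem, provided that the limit system has a solution at
which its differentials are independent.

Recall that Laurent polynomials with general coefficients meet
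transversally in the torus. They have a common zero if and only if any
$k$ of their Newton polytopes have a sum of dimension at least $k$
\cite{Kh}. In the second case the last equation can be solved for
$x_0'\neq0$, so that only the polynomials $H_j(1,y)$ with $j\notin J$
matter. In the first case, consider the last equation together with
those indexed by a set $J'$ disjoint from $J$. The sum of their Newton
polytopes has dimension at least
\[ \dim\sum_{j\in J\cup J'}\Delta_j-\dim V\geq|J'|+1, \]
because the general $Y_a$ is non-empty. It remains to show that for
every such $J'$ the image of $\sum_{j\in J'}\Delta_j$ modulo $V$ has
dimension at least $|J'|$. For $r=1$ there is nothing to prove.

Suppose that the dimension is smaller, and let $L'$ be the flat of all
relations supported in $\supp L\cup\bigcup_{j\in J'}I_j$. The vectors
$v_i$ with these indices have rank at most $(|\supp L|-1)+(2|J'|-1)$.
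Hence
\[ \dim L'\geq2+\sum_{j\in J'}(|I_j|-2). \]
The sum of $1/2-\ell_i(s)$ over $I_j\cap\supp L'$ is at most $|I_j|-2$.
Indeed, it is $0$ if the intersection is empty, and it is $|I_j|/2-1$ if
the intersection is $I_j$. Otherwise $|I_j|\geq3$ and the sum is at most
$(|I_j|-1)/2$. We get $\kappa_{L'}(s)\leq\kappa_L(s)-1<0$, which
contradicts $(*)$. \qed

\section{The volume formula}

We now combine the two estimates. For an arc $\mu$ and a circuit $L$,
put
\[ \phi_0(\mu)=\min_{s\in\Pi}\mu(z^s),\qquad
   \phi_L(\mu)=\min_{s\in\Pi}\big(\mu(z^s)+b_L(s)\,
   \mu(\delta_L)^+\big). \]

\begin{lemma}\label{lem-count} Suppose that $\alpha\leq\max_L\phi_L$ and
that $\cM\subset\cA^L$ for all circuits $L$. Then
$\cM=\bigcap_L\cA^L$, and
\begin{equation}\label{eq-vol}
 \WP=\Big(\Vol(\Pi)-h!\sum_L\int_{\Pi/L}b_L\Big)^+.
\end{equation}
\end{lemma}

{\bf Proof.} If $\mu(\delta_L)>0$, then $\mu(z^{\beta_L})=0$. Otherwise
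$\mu(\delta_L)=\min(0,\mu(z^{\beta_L}))$, and the valuation of an element
(\ref{eq-gen}) is the minimum of $\mu(z^s)$ on the segment from $e$ to
$e+j\beta_L$. In either case
\begin{equation}\label{eq-phi}
 \mu(F)\geq k\phi_L(\mu)\qquad\text{for }F\in\cA_k^L.
\end{equation}
This gives $\bigcap\cA^L\subset\cM$, and hence equality. The subspace
$\cA_k^L\subset\cA_k$ is defined by $k^h\int_{\Pi/L}b_L+O(k^{h-1})$
linear conditions, so $\WP$ is at least the right hand side of
(\ref{eq-vol}). For the opposite inequality we may assume that $\WP>0$.
Then (\ref{eq-inf}) and (\ref{eq-phi}) show that
$\alpha=\max_L\phi_L$.

We first claim that every fiber of $\Pi\to\Pi/L$ has lattice length at
least $b_L$. The length is concave and $b_L$ is convex, so it suffices
to consider a vertex of $\Pi/L$. Let $w$ be an integral linear function
on $R_\RR/L$ whose minimum on $\Pi/L$ is attained only at this vertex.
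An arc with leading term $z_0u^w$, for general $z_0\in G$, has
$\mu(\delta_{L'})\leq0$ for all circuits $L'$. Hence
$\alpha(\mu)=\min_\Pi w$. If the fiber over the vertex were shorter than
$b_L$, the same would be true for all nearby fibers. A nonzero Laurent
polynomial in one variable cannot vanish at a point of $\CC^*$ to an
order greater than the length of its Newton segment. So no $F\in\cM_k$
would contain a monomial $z^e$ with $e/k$ in one of these fibers. This
contradicts (\ref{eq-inf}).

The claim has two consequences. The codimension of $\cA^L_k$ in $\cA_k$
is $k^h\int b_L+O(k^{h-1})$, and for every arc some element
(\ref{eq-gen}) gives equality in (\ref{eq-phi}).

Next we claim that for each arc $\mu$ at most one circuit has
$\phi_L(\mu)>\phi_0(\mu)$. Let $w(s)=\mu(z^s)$, let $\Pi_w$ be the face
where $w$ is minimal, and let $\bar b_L$ be the minimum of $b_L$ on
$\Pi_w$. Let $\Lambda$ be the set of circuits with $\mu(\delta_L)>0$. If
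$\phi_L(\mu)>\phi_0(\mu)$, then $L\in\Lambda$ and $\bar b_L>0$. So we may
assume that $\Lambda$ is non-empty.

For an integer $q\geq 1$, consider the arc $\mu_q$ given by
$z(u)u^{(q-1)w}$. It satisfies $\mu_q(z^s)=qw(s)$ and
$\mu_q(\delta_L)^+=\mu(\delta_L)^+$. Therefore
\[ \alpha(\mu_q)\leq q\phi_0(\mu)+
   \max_{L\in\Lambda}\bar b_L\,\mu(\delta_L). \]
On the other hand, split $F\in\cM_k$ into $w$-homogeneous parts. Since
$w$ vanishes on the circuits in $\Lambda$, each part lies in $\cA_k^L$
for all $L\in\Lambda$. Given $\epsilon>0$, there is $\eta>0$ such that
every part of weight at most $k(\phi_0(\mu)+\eta)$ vanishes to order at
least $k(\bar b_L-\epsilon)$ along $\delta_L=0$. These divisors are
distinct and irreducible, so such a part is divisible by the product of
the corresponding powers of the $\delta_L$. The remaining parts have
valuation $\mu_q$ at least $kq(\phi_0(\mu)+\eta)$. For large $q$, we get
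from (\ref{eq-inf})
\[ \alpha(\mu_q)\geq q\phi_0(\mu)+
   \sum_{L\in\Lambda}(\bar b_L-\epsilon)\,\mu(\delta_L). \]
As $\epsilon$ is arbitrary, at most one $\bar b_L$ with $L\in\Lambda$ is
positive. This proves the second claim.

Finally, choose $S$ so that it resolves the base loci of the finitely
generated rings $\bigoplus\cA_k$ and $\cA^L$. We get semiample
$\QQ$-divisors $\lambda_0$ and $\lambda_L$ with
$\mu(\lambda_0)=-\phi_0(\mu)$ and $\mu(\lambda_L)=-\phi_L(\mu)$. The
space of sections of $k\lambda_0$ is $\cA_k$. The space of sections of
$k\lambda_L$ is $\cA^L_k$, because the multiplicity at $\beta_L$ is
measured along arcs. Thus
\[ \lambda_0^h=\Vol(\Pi),\qquad
   \lambda_L^h=\Vol(\Pi)-h!\int_{\Pi/L}b_L. \]
The divisors $D_L=\lambda_0-\lambda_L$ are effective, and their supports
are disjoint by the second claim. The equality $\alpha=\max\phi_L$ now
reads $\lambda=\lambda_0-\sum D_L$. Products of different $D_L$ vanish,
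so
\[ \lambda^h=\lambda_0^h+\sum_L(\lambda_L^h-\lambda_0^h). \]
This is (\ref{eq-vol}). \qed

If $(*)$ holds, then the points $s_L$ in Lemma~\ref{lem-upper} are
arbitrary interior points of $\Pi$, and that lemma says that
$\alpha\leq\max\phi_L$. Together with Lemma~\ref{lem-lower}, this gives
our main result.

\begin{theorem}\label{thm-main} Assume that the nef-partition satisfies
$(*)$. Then the automorphic forms of weight $k$ are the Laurent
polynomials $F$ supported in $k\Pi$ such that, for every circuit $L$,
the polynomial $\tilde F$ has multiplicity at least
$k(r+1-|\supp L|/2)$ at the point $\beta_L\in\CC^N$. The Weil-Petersson
volume is
\[ \WP=\Big(\Vol(\Pi)-h!\sum_L\int_{\Pi/L}b_L\Big)^+. \]
In particular, if all $b_L$ vanish on $\Pi$, then
$\operatorname{Proj}\cM$ is the toric variety of $\Pi$ and
$\WP=\Vol(\Pi)$. \qed
\end{theorem}

\section{Calabi-Yau hypersurfaces}

Let $r=1$. The family $Y_a$ is mirror to the anticanonical
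hypersurfaces in a toric variety $X$ with rays $\bar v_i$. Only circuits
with three elements can contribute to the volume.

The cone $\{s_1,\ldots,s_n\geq0\}$ in $R_\RR$ is dual to the effective
cone of $X$, and $\Vol(\Pi)$ is the integral of $e^{K_X\cdot s}$ over it.
For a smooth Fano variety $X$, this integral is the effective cone
constant in Manin's conjecture \cite{Pe}, normalized as in \cite{BT}. So
this constant of $X$ bounds the volume of the mirror family.

Suppose that every toric prime divisor of $X$ is numerically equivalent
to at least two others. Then the forms $s_1,\ldots,s_n$ on $R$ fall into
groups of at least three equal ones. The support of a flat $L$ of
dimension $k$ contains at least $k$ groups. If it does not contain
$n+1$, then $s_1+\ldots+s_n=0$ on $L$, and it contains at least $k+1$
groups. In either case $\kappa_L\geq(3k+1)/2-1-k\geq0$. Hence:

\begin{theorem} If every toric prime divisor of $X$ is numerically
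equivalent to at least two others, then $\cM_k=\cA_k$ for all $k$, and
$\WP=\Vol(\Pi)$. \qed
\end{theorem}

The same conclusion holds for the following four threefolds, where we
leave out the lattice points interior to the facets of $\Delta$. The
middle column shows the general relation $(s_1,\ldots,s_n)$.
\[ \begin{array}{l|l|l}
 \text{mirror of} & \text{relation} & \WP\\ \hline
 \PP(1,1,2,2,2)[8] & (y,y,x-2y,x,x,x) & 1/32\\
 \PP(1,1,2,2,6)[12] & (y,y,x-2y,x,x,3x) & 1/72\\
 \PP(1,1,1,6,9)[18] & (y,y,y,x-3y,2x,3x) & 1/108\\
 \PP(1,1,2,8,12)[24] & (w,w,y-2w,y,x-2y,2x,3x) & 1/1728
\end{array} \]
Indeed, a flat that is not contained in $\{x=0\}$ has
$|\supp L|\geq2\dim L+2$. A flat that is contained in $\{x=0\}$ has
$|\supp L|\geq2\dim L+1$, and the sum of the $\ell_i$ over its support is
at most $x\leq1/4$. So all $\kappa_L$ are non-negative.

Condition $(*)$ fails for a product of projective spaces with two or
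more factors $\PP^1$. The volume formula nevertheless remains true.

\begin{theorem}\label{thm-prod} Let
$X=\PP^{n_1-1}\times\cdots\times\PP^{n_h-1}$ have dimension at least two,
and let $q$ of the numbers $n_j\geq2$ be equal to $2$. Then the
conclusions of Theorem~\ref{thm-main} hold, and
\[ \WP=\frac{1-2^{1-h}q}{n_1\cdots n_h}. \]
\end{theorem}

{\bf Proof.} We identify $R$ with $\ZZ^h$ and use one coordinate $s_j$,
and one parameter $z_j$, for each factor. Then $\Pi$ is the simplex
$s_j\geq0$, $\sum n_js_j\leq1$, and $\Vol(\Pi)=1/(n_1\cdots n_h)$. The
flats are the coordinate subspaces $\RR^J$ and their intersections with
$\sum n_js_j=0$. The latter have $\kappa_L\geq0$, while
\[ \kappa_{\RR^J}(s)=\sum_{j\in J}\Big(\frac{n_j}2-1\Big)-\frac12+
   \sum_{j\notin J}n_js_j. \]
So $b_L\neq0$ only if $L$ is the axis of a factor with $n_k=2$. For this
circuit, $\delta_L=4z_k-1$ and $h!\int b_L=2^{1-h}/(n_1\cdots n_h)$. By
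Lemmas~\ref{lem-lower} and~\ref{lem-count}, it remains to prove that
$\alpha\leq\max\phi_L$. We may assume that $h\geq2$. Put
$w_j=\mu(z_j)/n_j$, so that $\phi_0=\min(0,w_1,\ldots,w_h)$.

Suppose first that $\phi_0=w_k$ with $n_k\geq3$. All $\kappa_L$ are
non-negative where $n_ks_k\geq1/2$. We apply Lemma~\ref{lem-upper} with
all $s_L$ tending to the $k$th vertex of $\Pi$ and get
$\alpha\leq\phi_0$.

Suppose next that $\phi_0=w_k$ with $n_k=2$, and let $L$ be the $k$th
axis. The equation of the hypersurface is $1+y+z_k/y+g(t')=0$, where $g$
collects the terms that come from the other factors and has the
parameters $z'=(z_j)_{j\neq k}$. We eliminate $y$. With
$c_\pm=1\pm2\sqrt{z_k}$, partial fractions give
\[ Z=C\int\frac{dt'}{|c_++g|\,|c_-+g|}\leq
   C|z_k|^{-1/2}\sum_\pm|c_\pm|^{-1}\,
   Q\big((z_j/c_\pm^{n_j})_{j\neq k}\big), \]
where $Q(z')=\int|1+g|^{-1}dt'$ and $dt'$ is the Haar measure.

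Let $s_j>0$ for $j\neq k$, with $\sigma=\sum_{j\neq k}n_js_j<1/2$. As in
(\ref{eq-mellin}), the Fourier transform of $Q\,|z'^s|^2$ is a Dirichlet
integral, now with an additional variable of exponent $1/2$. It equals
\[ C\,\gamma\Big(\frac12-\sigma,-\sum_{j\neq k}n_jp_j\Big)
   \prod_{j\neq k}\gamma(s_j,p_j)^{n_j}. \]
For these linear forms and exponents, every flat has
$\kappa\geq\sum_{j\in J}(n_j/2-1)\geq0$, where $J$ is the set of factors
in its support. By Lemma~\ref{lem-power} and the heat kernel bound used
in Lemma~\ref{lem-upper}, the mean of $Q$ over a ball of radius $\rho$
about $z'$ is at most $C\rho^{-\epsilon}|z'^s|^{-2}$. Averaging $Z$ over
small balls along the arc as before, we obtain
\[ \alpha\leq\frac{w_k}2+\Big(\frac12-\sigma\Big)\max_\pm\mu(c_\pm)+
   \sum_{j\neq k}n_js_jw_j. \]
If $\mu(\delta_L)\leq0$, then $\mu(c_\pm)=\phi_0$, and letting $s\to0$
gives $\alpha\leq\phi_0$. If $\mu(\delta_L)>0$, then $w_k=0$ and
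$\max\mu(c_\pm)=\mu(\delta_L)$. In this case all $w_j\geq0$, so the
minimum that defines $\phi_L$ is attained where $\sigma\leq1/2$. Thus
$\alpha\leq\phi_L$.

The remaining case is that all $w_j>0$. The proper faces of $\Delta$ are
simplices that contain no further points $\bar v_i$. A singular point of
the hypersurface in the torus gives a solution of $1+\sum n_jy_j=0$,
$y_j^{n_j}=z_j$. Hence $G_0$ contains all points with small nonzero
$z_j$, and by (\ref{eq-norm}) we have $\alpha(\mu)=\sum\alpha_j\mu(z_j)$.
Here $\alpha_j$ is the value of $\alpha$ on an arc transversal to $z_j=0$
at a general point. Such an arc falls under one of the first two cases,
which give $\alpha_j\leq0$. So $\alpha\leq0=\phi_0$. \qed

For the five threefolds of this kind, of degrees $(5)$, $(3,3)$,
$(2,4)$, $(2,2,3)$ and $(2,2,2,2)$, the volumes of the mirror families
are $1/5$, $1/9$, $1/16$, $1/24$ and $1/32$.

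\section{Complete intersections}

We return to an arbitrary nef-partition. The support of the flat $R_\RR$
has $N=m+2r+h$ elements, and therefore
\[ \kappa_{R_\RR}=\frac N2-r-h=\frac{m-h}2. \]
When $h\leq2$ there is no other flat of dimension at least two. So the
two-parameter case is settled completely.

\begin{theorem}\label{thm-two} For every nef-partition whose general
member $Y_a$ is non-empty and connected, with $h\leq2$ and $m\geq2$, the
ring of automorphic forms and the Weil-Petersson volume are given by
Theorem~\ref{thm-main}. \qed
\end{theorem}

As an example, consider the mirror of a complete intersection of
divisors of degrees $(d_j,d_j')$ in a product of two projective spaces.
The polygon $\Pi$ is defined by $x,y\geq0$ and $d_jx+d_j'y\leq1$. The
circuits are the two axes and the lines $d_jx+d_j'y=0$. In the following
table of threefolds, the first term of each volume is $\Vol(\Pi)$ and the
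others are the contributions of the circuits.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 \text{ambient space} & \text{degrees} & \WP\\ \hline
 \PP^1\times\PP^4 & (1,1),(1,4) & \frac14-\frac15=\frac1{20}\\
 \PP^1\times\PP^5 & (1,1),(1,1),(0,4) & \frac7{16}-\frac38=\frac1{16}\\
 \PP^3\times\PP^3 & (1,1),(1,1),(2,2) &
    \frac14-\frac1{16}-\frac1{16}=\frac18\\
 \PP^4\times\PP^4 & (1,1)\text{ five times} &
    1-\frac15-\frac15-\frac15=\frac25
\end{array} \]
In the second line, $b_L=1-2y$ is positive on all of $\Pi$. Every
automorphic form of positive weight is then divisible by $\delta_L$.

\begin{remark} For K3 surfaces the formula can be compared with a
classical one. By Siegel's theorem, the Hodge bundle on the symmetric
Hilbert modular surface of a real quadratic field $F$ has degree
$\zeta_F(-1)/2$; see \cite{vdG}. In the next table, $D$ is the
discriminant of the lattice spanned by the two hyperplane classes, and
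$F=\QQ(\sqrt D)$.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|c|c}
 \text{ambient space} & \text{degrees} & \WP & D & \zeta_F(-1)\\ \hline
 \PP^2\times\PP^2 & (1,1),(2,2) &
   \frac14-\frac1{12}-\frac1{12}=\frac1{12} & 12 & \frac16\\
 \PP^2\times\PP^3 & (1,1),(1,1),(1,2) &
   \frac12-\frac14-\frac1{12}=\frac16 & 17 & \frac13\\
 \PP^2\times\PP^2 & (1,2),(2,1) &
   \frac13-\frac1{12}-\frac1{12}=\frac16 & 21 & \frac13
\end{array} \]
In each case Theorem~\ref{thm-two} gives $\zeta_F(-1)/2$, the value that
mirror symmetry for lattice polarized K3 surfaces leads one to expect.
\end{remark}

\end{document}
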